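\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cY}{\mathcal Y}
\newcommand{\Sm}{\mathrm{Sm}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\oFr}{\overline{\mathrm{Fr}}{}}
\newcommand{\Mfr}{\mathrm M_{\mathrm{fr}}}
\newcommand{\MGfr}{\mathrm M^{\Gm}_{\mathrm{fr}}}
\newcommand{\MP}{\mathrm M_{\PP^1}}

\begin{document}

\title{Framed motives of smooth pairs without a moving lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

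\begin{abstract}
Druzhinin's Cone Theorem compares framed correspondences to a quotient sheaf $X/U$ with those to the simplicial cone of $U\to X$, for $X$ smooth and affine over an infinite field. Over an infinite perfect field it yields explicit resolutions of the suspension spectra of $X/U$ that are motivically fibrant in positive degrees.

We give a short proof with no general position argument. Over an affine scheme every framing is joined by a straight line to a tuple of monic polynomials. Over a henselian local scheme the correspondences with a given monic framing form a finite product of stalks of $X/U$. These two facts give the Cone Theorem for every smooth $X$ over every field.
\end{abstract}

\maketitle

\section{Introduction}

Voevodsky's framed correspondences \cite{V} describe geometrically the sheaves
\begin{equation}\label{eq:Voev}
\Fr_n(-,X/U)=\mathrm{Hom}\bigl((-)_+\wedge(\PP^1,\infty)^{\wedge n},\,(X/U)\wedge T^{\wedge n}\bigr),
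\qquad \Fr=\varinjlim_n\Fr_n .
\end{equation}
Here $U$ is open in a smooth $k$-scheme $X$, $T=\A^1/\Gm$, and the morphisms are those of pointed Nisnevich sheaves. Out of these sheaves Garkusha and Panin \cite{GP} built the spectra $\MP$, $\Mfr$ and the bispectrum $\MGfr$, recalled in the Appendix, and used them to resolve the suspension spectra of smooth schemes. Druzhinin \cite[Theorem 1]{D} extended their results to $X/U$ with $X$ affine. The purpose of this article is to give a simpler proof, which does not use affineness. We write $(-)_f$ for the levelwise Nisnevich local injective fibrant replacement.

\begin{theorem}\label{th:res}
Let $k$ be an infinite perfect field, $X\in\Sm_k$, and $U\subset X$ open.

1) The canonical morphism $\Sigma^\infty_{\PP^1}(X/U)\to\MP(X/U)$ is a stable motivic equivalence. In positive degrees $\MP(X/U)_f$ is a motivically fibrant $\Omega_{\PP^1}$-spectrum.

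2) The $S^1$-spectrum $\Mfr(X/U)_f$ represents $\Omega^\infty_{\Gm}\Sigma^\infty_{\Gm}\Sigma^\infty_{S^1}(X/U)$ in $\mathbf{SH}_{S^1}(k)$. In positive degrees it is a motivically fibrant $\Omega$-spectrum.

3) The canonical morphism $\Sigma^\infty_{\Gm}\Sigma^\infty_{S^1}(X/U)\to\MGfr(X/U)_f$ is a stable motivic equivalence. In positive $S^1$-degrees its target is a motivically fibrant $\Omega$-bispectrum.
\end{theorem}

The results of \cite{GP} apply to the simplicial cone $X//U$ of the immersion $U\to X$, whose terms are smooth schemes. The problem is to pass from $X//U$ to $X/U$. This is done by the next statement, which for $X$ affine and $k$ infinite is \cite[Theorem 2]{D}.

\begin{theorem}[Cone Theorem]\label{th:cone}
Let $k$ be any field, $X\in\Sm_k$, and $U\subset X$ open. Then $\Fr(-,X//U)\to\Fr(-,X/U)$ is a motivic equivalence. The same holds for each $\Fr_n$.
\end{theorem}

The first result of this kind is due to Garkusha, Neshitov and Panin \cite{GNP}, for the sheaves $X_+\wedge T^{\wedge n}$. Their proof, the proof in \cite{D}, and its reworking by Bachmann and Elmanto \cite[\S3]{BE} have a common plan. One identifies the left side with the sheaf of \emph{quasi-finite} correspondences. Then a moving lemma deforms arbitrary correspondences to quasi-finite ones, by homotopies that must stay quasi-finite whenever they start so. In \cite{D} this takes a codimension estimate for the bad sections of $\cO(d)$ on $\PP^n\times X$, and a telescope to assemble the choices. Tsybyshev \cite{T} extended the linear method of \cite{GNP} to non-affine $X$ over infinite perfect fields. He obtained the $S^1$-stable form of Theorem \ref{th:cone}, and part 1 of Theorem \ref{th:res} for dense $U$.

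We prove instead that $\Fr_n$ takes \emph{every} local equivalence of simplicial pairs to a motivic equivalence (Theorem \ref{th:exact}). The proof uses the diagram
\begin{equation}\label{eq:plan}
\Fr^d_n(P)\longrightarrow\oFr^d_n(P)\ \subset\ \oFr_n(P)\longleftarrow\Fr_n(P),
\end{equation}
which is natural in $P=X/U$. In $\Fr_n^d$ the framing consists of monic polynomials of degree $d$. Their zero locus is finite, and for this reason $\Fr^d_n$ preserves local equivalences (Section \ref{s:monic}). The presheaf $\oFr_n$ remembers the framing only to first order on the preimage of $X-U$, and $\oFr_n^d$ is the image of $\Fr^d_n$. Both arrows have convex fibres, so they are motivic equivalences, and the subpresheaves $\oFr^d_n$ exhaust $\oFr_n$ on affine schemes (Section \ref{s:approx}). Nothing has to be chosen generically. Smash products preserve local equivalences, so the Mayer--Vietoris and product arguments of \cite{D} are not needed either.

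The tools have precedents. First order framings are the idea behind the normally framed correspondences of Neshitov and of \cite[\S2.2]{EHKSY}. Druzhinin \cite[\S3]{D2} uses polynomial framings with leading terms $t_i^{d_i}$ to construct smooth models of $\Fr(-,X)$, and raises their degrees by $s\mapsto s(1-s^2)$. Proposition \ref{prop:stalk} is a form of the exactness of finite direct images in the Nisnevich topology; compare \cite[Proposition 2.11]{BH} and \cite[Proposition 2.1.5]{EHKSY}. Our contribution is the comparison \eqref{eq:plan} for pairs at a fixed level $n$, in which the support and the map to $X$ are never changed, and the observation that it makes the moving lemma unnecessary.

\subsection{Remarks on the base field and on the results used.}
The proof of Theorem \ref{th:cone} takes from the theory of framed motives only Voevodsky's description of \eqref{eq:Voev}. Theorem \ref{th:res} is deduced, as in \cite{D}, from the results of that theory for smooth schemes, together with additivity and strict homotopy invariance. These are stated in the Appendix, and they are the only reason to assume $k$ infinite and perfect.

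\subsection{Notation.}
$\Sm_k$ is the category of smooth separated $k$-schemes of finite type, with the Nisnevich topology. The common zero locus of a tuple of functions $\varphi$ is $Z(\varphi)$. A \emph{henselian scheme} means the henselisation $S$ of an object of $\Sm_k$ at a point, and $F(S)$ is then the corresponding stalk of a presheaf $F$. A \emph{local equivalence} of simplicial presheaves is a weak equivalence on all stalks. We write $C^*F$ for the diagonal of $F(\Delta^\bullet\times-)$, where $\Delta^\bullet$ is the standard cosimplicial affine space.

We use the following standard properties of motivic equivalences \cite[\S2]{MV}. They include the local equivalences, the $\A^1$-homotopy equivalences and the maps $F\to C^*F$. They satisfy two-out-of-three, are stable under filtered colimits, and do not depend on base points. A map that is a motivic equivalence in each simplicial degree is a motivic equivalence.

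\section{Framed correspondences and pairs}

This section fixes the definitions, following \cite[\S\S2, 3, 5]{GP}. The field $k$ is arbitrary until stated otherwise.

A \emph{pair} consists of $X\in\Sm_k$ and an open $U\subset X$. We denote it by its pointed sheaf $P=X/U:=X_+/U_+$, and always put $Y=X-U$. In particular $X/\emptyset=X_+$. A morphism of pairs is a morphism of sheaves induced by a pointed morphism of schemes $f\colon X_+\to X'_+$ with $f(U_+)\subset U'_+$. Pairs are closed under $\vee$ and $\wedge$. A \emph{simplicial pair} is a simplicial object in this category. For a henselian scheme $H$ with closed point $x$ we have
\begin{equation}\label{eq:stalkP}
P(H)=\{g\colon H\to X\mid g(x)\in Y\}\amalg\{*\}.
\end{equation}

\begin{definition}
A \emph{framed correspondence} of level $n$ from a scheme $S$ to $P=X/U$ consists of
\begin{itemize}
\item a reduced closed subscheme $Z\subset\A^n_S$ finite over $S$, the \emph{support};
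\item an \'etale neighbourhood $V$ of $Z$, that is, an \'etale morphism $V\to\A^n_S$ of finite type which is an isomorphism over $Z$;
\item a \emph{framing} $\varphi\in\cO(V)^n$ and a morphism $g\colon V\to X$ such that $Z=Z(\varphi)\cap g^{-1}(Y)$ as sets.
\end{itemize}
These data are taken up to refinement of $V$. We write them as $(Z,\varphi,g)$, where $\varphi$ and $g$ are germs along $Z$. They form a set $\Fr_n(S,P)$, pointed by $Z=\emptyset$.
\end{definition}

Voevodsky's lemma \cite[\S3]{GP} identifies the presheaf $\Fr_n(P)=\Fr_n(-,P)$ with \eqref{eq:Voev}. The morphism of pairs induced by $f$ acts by
\[
(Z,\varphi,g)\mapsto(Z',\varphi,fg),\qquad Z'=Z(\varphi)\cap(fg)^{-1}(Y')\subset Z .
\]
The map $\Fr_n\to\Fr_{n+1}$ sends $(Z,\varphi,g)$ to $(Z\times0,(\varphi,t_{n+1}),g)$. All functors of pairs are applied to simplicial pairs degreewise.

\begin{definition}
The \emph{simplicial cone} $X//U$ is the pushout of $X_+\leftarrow U_+\to U_+\wedge\Delta[1]$. Here the simplicial interval $\Delta[1]$ is pointed at one end, and $U_+$ is included at the other.
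\end{definition}

Thus $X//U$ is the simplicial pair with terms $(X\amalg U^{\amalg q})_+$, $q\geqslant 0$. The projection
\[
\epsilon\colon X//U\to X/U
\]
is a local equivalence. Indeed, on each stalk it maps the mapping cone of an injection of pointed sets to the quotient.

\begin{remark}
The sheaf of $q$-simplices of $\Fr(X//U)$ is $\Fr((X\amalg U^{\amalg q})_+)$, as in \cite{GP,GNP}. One should not replace $\Fr(X//U)$ by the quotient sheaf $\Fr(X_+)/\Fr(U_+)$, as a remark in \cite{D} does. For $X=U\amalg U'$, additivity makes this quotient motivically equivalent to $\Fr(U_+)_+\wedge\Fr(U'_+)$, whereas $\Fr(X/U)=\Fr(U'_+)$.
\end{remark}

\section{Monic framed correspondences}\label{s:monic}

Here we introduce the left term of \eqref{eq:plan} and compute its stalks.

\begin{definition}
Let $d\geqslant1$. A tuple $\psi\in\cO(S)[t_1,\dots,t_n]^n$ is \emph{monic of degree $d$} if $\psi_i-t_i^d$ has total degree less than $d$ for every $i$. Let $\Fr^d_n(S,P)$ be the set of triples $(Z,\psi,g)$ in which $\psi$ is such a tuple, and which become framed correspondences from $S$ to $P$ when $\psi$ is replaced by its germ along $Z$.
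\end{definition}

The polynomials themselves belong to the data, even if $Z=\emptyset$. We obtain an unpointed presheaf $\Fr_n^d(P)$ and a map $\Fr_n^d(P)\to\Fr_n(P)$, both natural in $P$.

If $\psi$ is monic, then $Z(\psi)$ is finite over $S$. Indeed, by induction on the total degree, the monomials with all exponents less than $d$ span $\cO_S[t]/(\psi)$.

\begin{proposition}\label{prop:stalk}
For a henselian scheme $S$ there is a bijection, natural in $P$,
\[
\Fr^d_n(S,P)\cong\coprod_{\psi}\ \prod_{x\in\Sigma(\psi)}P(H_x).
\]
Here $\psi$ runs over the monic tuples of degree $d$ over $S$, $\Sigma(\psi)$ is the finite set of closed points of $Z(\psi)$, and $H_x$ is the henselisation of $\A^n_S$ at $x$.
\end{proposition}

\begin{proof}
All the data are of finite presentation, so the stalk is computed by applying the definition to $S$ itself. Fix $\psi$. Being finite over $S$, the scheme $Z(\psi)$ is a disjoint union of henselian local schemes $W_x$, $x\in\Sigma(\psi)$. Since $W_x$ is henselian, it is also the zero locus of $\psi$ in $H_x$.

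Any reduced closed subscheme $Z\subset Z(\psi)$ is finite over $S$. It is the disjoint union of the henselian local schemes $Z\cap W_x$, where $x$ runs over $\Sigma'=Z\cap\Sigma(\psi)$. By Hensel's lemma an \'etale neighbourhood of $x\in\Sigma'$ has a section over $Z\cap W_x$. After the rest of the preimage of $Z\cap W_x$ is removed, it becomes an \'etale neighbourhood of $Z\cap W_x$. Hence a germ $g$ along $Z$ is the same as a family of morphisms $g_x\colon H_x\to X$, $x\in\Sigma'$. The condition on the support reads
\[
Z\cap W_x=W_x\cap g_x^{-1}(Y),\qquad x\in\Sigma'.
\]
It forces $g_x(x)\in Y$. Conversely, given any subset $\Sigma'\subset\Sigma(\psi)$ and any family $(g_x)_{x\in\Sigma'}$ with $g_x(x)\in Y$, this formula defines the unique possible $Z$. By \eqref{eq:stalkP}, such families are exactly the elements of $\prod_xP(H_x)$.

On both sides, a morphism of pairs replaces $g_x$ by $fg_x$ if $fg_x(x)\in Y'$, and discards it otherwise. This proves naturality.
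\end{proof}

\begin{corollary}\label{cor:monic}
The functor $\Fr^d_n$ preserves local equivalences of simplicial pairs.
\end{corollary}

\begin{proof}
If $S$ is a henselisation of $S_0\in\Sm_k$, then $H_x$ is a henselisation of $\A^n_{S_0}$, so $P(H_x)$ is a stalk of $P$. Finite products and arbitrary disjoint unions preserve weak equivalences of simplicial sets.
\end{proof}

\section{Approximation lemma}\label{s:approx}

We now define the middle terms of \eqref{eq:plan} and compare all four.

\begin{definition}\label{def:tangent}
Let $(Z,\varphi,g)\in\Fr_n(S,P)$, and let $\varphi'$ be another $n$-tuple of germs of functions along $Z$. Choose a neighbourhood $V$ on which all these germs are defined, and put $D=g^{-1}(Y)_{\mathrm{red}}\subset V$. We call $\varphi'$ \emph{tangent} to $\varphi$ if
\[
\varphi'_i-\varphi_i\in(\varphi_1,\dots,\varphi_n)^2\,\cO_{D,z}\qquad\text{for all $i$ and all $z\in Z$.}
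\]
\end{definition}

The condition does not depend on $V$, because a refinement induces faithfully flat maps of the rings $\cO_{D,z}$. If it holds, then by Nakayama's lemma $\varphi$ and $\varphi'$ generate the same ideal in each $\cO_{D,z}$. So $Z(\varphi')\cap D=Z$ after shrinking $V$, and $(Z,\varphi',g)$ is again a framed correspondence. The equality of ideals also shows that tangency is an equivalence relation on correspondences with the same $Z$ and $g$.

This relation is preserved by base change in $S$ and by morphisms of pairs. In both cases the new $D$ maps to the old $D$, and the new support maps into the old one. So the tangency classes form a presheaf $\oFr_n(P)$, natural in $P$. Let $\oFr_n^d(P)\subset\oFr_n(P)$ be the presheaf image of $\Fr^d_n(P)$.

\begin{lemma}[Approximation]\label{lm:approx}
We have $\oFr^d_n(P)\subset\oFr^{2d}_n(P)$. If $S$ is affine, each element of $\oFr_n(S,P)$ lies in $\oFr^d_n(S,P)$ for all large $d$.
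\end{lemma}

\begin{proof}
If $\psi$ is monic of degree $d$, then $(\psi_i+\psi_i^2)_i$ is monic of degree $2d$ and tangent to $\psi$. This gives the first claim.

Let $S$ be affine and $(Z,\varphi,g)\in\Fr_n(S,P)$. Let $Z_2\subset D$ be the closed subscheme defined by $(\varphi_1,\dots,\varphi_n)^2$. Its reduction is $Z$, so it lies in an infinitesimal neighbourhood of $Z$ in $V$. The map $V\to\A^n_S$ is an isomorphism on the infinitesimal neighbourhoods of $Z$, and these are finite over $S$. Hence $\cO(S)[t]\to\cO(Z_2)$ is a surjection onto a finite $\cO(S)$-module. For large $d$ the polynomials of degree less than $d$ already surject. Choose such polynomials $q_i$ with $q_i=\varphi_i-t_i^d$ on $Z_2$. Then $(t_i^d+q_i)_i$ is monic and tangent to $\varphi$.
\end{proof}

\begin{proposition}\label{prop:convex}
The maps $\Fr_n(P)\to\oFr_n(P)$ and $\Fr^d_n(P)\to\oFr^d_n(P)$ are motivic equivalences.
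\end{proposition}

\begin{proof}
Write $E\to B$ for either map. It is surjective on sections. Suppose that $a=(Z,\varphi,g)$ and $b=(Z,\varphi',g)$ in $E(S)$ have the same image, and let $\lambda\in\cO(S)$. The tuple $(1-\lambda)\varphi+\lambda\varphi'$ is tangent to $\varphi$, and it is monic of degree $d$ if $\varphi$ and $\varphi'$ are. Therefore
\begin{equation}\label{eq:line}
h_\lambda(a,b)=\bigl(Z,\,(1-\lambda)\varphi+\lambda\varphi',\,g\bigr)
\end{equation}
defines a morphism $\A^1\times(E\times_BE)\to E$ over $B$.

Let $E_\bullet$ be the \v Cech nerve, so that $E_q=E\times_B\dots\times_BE$ with $q+1$ factors. By surjectivity $E_\bullet\to B$ is a weak equivalence on sections. The diagonal $E\to E_q$ is an $\A^1$-homotopy equivalence, with inverse the first projection and with homotopy
\[
(\lambda,a_0,\dots,a_q)\mapsto\bigl(a_0,h_\lambda(a_0,a_1),\dots,h_\lambda(a_0,a_q)\bigr).
\]
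Hence the diagonal $E\to E_\bullet$ is a motivic equivalence, and so is the composite $E\to E_\bullet\to B$.
\end{proof}

\section{Proof of the results}

We first prove the Cone Theorem in a more general form, and then deduce the statements about spectra.

\begin{theorem}\label{th:exact}
Over any field, the functors $\Fr_n$ and $\Fr$ take local equivalences of simplicial pairs to motivic equivalences.
\end{theorem}

\begin{proof}
Let $w$ be a local equivalence of simplicial pairs. By Corollary \ref{cor:monic}, $\Fr^d_n(w)$ is a local equivalence. By Proposition \ref{prop:convex}, applied degreewise, $\oFr^d_n(w)$ is a motivic equivalence. By Lemma \ref{lm:approx} the subfunctors $\oFr_n^{2^m}$ increase with $m$, and their union has the same stalks as $\oFr_n$. Hence $\oFr_n(w)$ is a motivic equivalence. By Proposition \ref{prop:convex} again, so is $\Fr_n(w)$. The claim for $\Fr$ follows by passing to the colimit over $n$.
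\end{proof}

\begin{proof}[Proof of Theorem \ref{th:cone}]
Apply Theorem \ref{th:exact} to $\epsilon\colon X//U\to X/U$.
\end{proof}

\begin{lemma}\label{lm:conn}
For any simplicial pair $\cP$, the simplicial sheaves $C^*\Fr(\cP\wedge S^1)$ and $C^*\Fr(\cP\wedge T)$ have connected stalks.
\end{lemma}

\begin{proof}
The first has a single vertex, because $S^1=\Delta[1]/\partial\Delta[1]$ does. A vertex of the second over a henselian scheme $S$ is represented by some $c\in\Fr_n(S,P\wedge T)$, where $P=\cP_0$. By Lemma \ref{lm:approx} and the path \eqref{eq:line}, we may assume that $c$ comes from $\Fr_n^d(S,P\wedge T)$.

The map $P\wedge\A^1_+\to P\wedge T$ is surjective on stalks. So by Proposition \ref{prop:stalk}, $c$ lifts to some $(Z,\psi,(g,u))\in\Fr_n(S,P\wedge\A^1_+)$. The function $u$ does not enter the condition on the support of this lift. Replacing $u$ by $(1-\lambda)u+\lambda$ gives a path to $(Z,\psi,(g,1))$, whose image in $\Fr_n(S,P\wedge T)$ is the base point.
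\end{proof}

From now on $k$ is infinite and perfect.

\begin{corollary}\label{cor:level}
For any simplicial pair $\cA$ the map
\[
C^*\Fr\bigl((X//U)\wedge\cA\bigr)_f\to C^*\Fr\bigl((X/U)\wedge\cA\bigr)_f
\]
is a motivic equivalence. If $\cA$ has $S^1$ or $T$ as a smash factor, it is a schemewise weak equivalence of motivically fibrant simplicial sheaves.
\end{corollary}

\begin{proof}
The map $\epsilon\wedge\cA$ is a local equivalence, so Theorem \ref{th:exact} gives the first claim. In the second case both sides are motivically fibrant by Lemma \ref{lm:conn} and Proposition \ref{prop:local} of the Appendix. A motivic equivalence between motivically fibrant objects is a schemewise weak equivalence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:res}]
Parts 1 and 3 hold with $X//U$ in place of $X/U$, by the results of Garkusha and Panin; see Proposition \ref{prop:known}. The map $\epsilon$ induces levelwise local equivalences of suspension spectra and bispectra. Apply Corollary \ref{cor:level} with $\cA=T^{\wedge i}$ and with $\cA=\Gm^{\wedge i}\wedge S^j$. It shows that
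\[
\MP(X//U)_f\to\MP(X/U)_f,\qquad\MGfr(X//U)_f\to\MGfr(X/U)_f
\]
are levelwise motivic equivalences. By naturality, the canonical morphisms for $X/U$ are stable motivic equivalences.

For $i>0$ in the first case, and $j>0$ in the second, these maps are schemewise equivalences of motivically fibrant objects. So the $\Omega$-conditions in those degrees pass to $X/U$ as well. This proves parts 1 and 3. Part 2 follows from part 3, since $\Mfr(X/U)_f$ is the row $i=0$ of the bispectrum.
\end{proof}

\section{Appendix. Spectra of framed correspondences}

This appendix collects the known material used for Theorem \ref{th:res}. The field $k$ is infinite and perfect.

Let $\Gm^{\wedge1}$ be the simplicial cone of $\{1\}\to\Gm$, and $\Gm^{\wedge i}$ its smash powers. For a simplicial pair $\cP$, the $\PP^1$-spectrum $\MP(\cP)$, the $S^1$-spectrum $\Mfr(\cP)$ and the bispectrum $\MGfr(\cP)$ have the respective terms
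\[
C^*\Fr(\cP\wedge T^{\wedge i}),\qquad C^*\Fr(\cP\wedge S^j),\qquad C^*\Fr(\cP\wedge\Gm^{\wedge i}\wedge S^j).
\]
The structure maps are those of \cite[\S\S4, 5, 11]{GP}, and they are natural in $\cP$. The canonical morphisms from the suspension spectra are induced by $\cP=\Fr_0(\cP)\to C^*\Fr(\cP)$. We quote four results.

\smallskip
(A) \emph{Additivity} (\cite[\S6]{GP}, \cite[\S2]{GN}). For pairs $P$ and $P'$, the map
\[
C^*\Fr(P\vee P')\to C^*\Fr(P)\times C^*\Fr(P')
\]
is a schemewise weak equivalence.

This extends degreewise to simplicial pairs. By Segal's theorem on special $\Gamma$-spaces, $\Mfr(\cP)$ is then schemewise an $\Omega$-spectrum in positive degrees. Hence so is $\Mfr(\cP)_f$, which therefore agrees in positive degrees with a stable local fibrant replacement.

\smallskip
(B) \emph{Strict homotopy invariance} (\cite{GP2}, and \cite{DP} in characteristic $2$). Let $F$ be an $\A^1$-invariant presheaf of abelian groups with framed transfers that takes finite disjoint unions to products. Suppose that $\sigma_S=(0\times S,t,\mathrm{pr}_S)\in\Fr_1(S,S_+)$ acts invertibly on $F(S)$ for all $S$. Then the sheaf $F_{\mathrm{nis}}$ is strictly $\A^1$-invariant, that is, all its Nisnevich cohomology presheaves are $\A^1$-invariant.

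\smallskip
(C) \emph{The $\PP^1$-resolution for simplicial schemes} \cite[Theorem 10.1]{GP}. Let $\cY$ be a simplicial pair whose terms have the form $X_+$ with $X\in\Sm_k$. Then $\Sigma^\infty_{\PP^1}\cY\to\MP(\cY)_f$ is a stable motivic equivalence, and its target is a motivically fibrant $\Omega_{\PP^1}$-spectrum in positive degrees.

\smallskip
(D) \emph{The bispectrum of a smooth scheme} (\cite[Theorem 11.1]{GP}, \cite[Theorem A]{AGP}). Let $\cY=X_+$ with $X\in\Sm_k$. Then $\Sigma^\infty_{\Gm}\Sigma^\infty_{S^1}\cY\to\MGfr(\cY)$ is a stable motivic equivalence, and the structure maps
\begin{equation}\label{eq:canc}
\Mfr(\cY\wedge\Gm^{\wedge i})_f\to\Omega_{\Gm}\Mfr(\cY\wedge\Gm^{\wedge (i+1)})_f,\qquad i\geqslant0,
\end{equation}
are schemewise stable equivalences of $S^1$-spectra.

\smallskip
The next statement is \cite[Corollary 7.5]{GP}, in the form for pairs given in \cite[\S2]{T}. We recall the argument to show that no form of the Cone Theorem is involved.

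\begin{proposition}\label{prop:local}
If $\cP$ is a simplicial pair and $C^*\Fr(\cP)$ has connected stalks, then $C^*\Fr(\cP)_f$ is motivically fibrant.
\end{proposition}

\begin{proof}
By (A), the fold map makes each $C^*\Fr(\cP)(S)$ an $H$-space. So the presheaves $\pi_i=\pi_i\,C^*\Fr(\cP)$, $i\geqslant1$, are abelian. They are $\A^1$-invariant because of $C^*$, take finite disjoint unions to products, and have framed transfers by composition of correspondences.

As maps $\Fr_n\to\Fr_{n+1}$, the action of $\sigma_S$ and the stabilisation differ by a cyclic permutation of the $n+1$ coordinates and of the $n+1$ framing functions. For even $n$ this permutation is a product of elementary matrices, so the two maps are naturally $\A^1$-homotopic. Thus $\sigma_S$ acts on $\pi_i(S)$ as the identity.

By (B), all the homotopy sheaves are strictly $\A^1$-invariant. A connected pointed simplicial sheaf with this property is $\A^1$-local, as its Postnikov tower shows \cite[\S6.1]{M}.
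\end{proof}

\begin{proposition}\label{prop:known}
Parts 1 and 3 of Theorem \ref{th:res} hold with $X//U$ in place of $X/U$.
\end{proposition}

\begin{proof}
Part 1 is a case of (C). By (A), the map $\Mfr(P)\vee\Mfr(P')\to\Mfr(P\vee P')$ is a schemewise stable equivalence. Applying this in each simplicial degree, we see that $\MGfr(X//U)$ is, row by row, schemewise stably equivalent to the mapping cone of $\MGfr(U_+)\to\MGfr(X_+)$. By the five lemma both assertions of (D) hold for $\cY=X//U$.

Both sides of \eqref{eq:canc} are $\Omega_{S^1}$-spectra in positive degrees, so \eqref{eq:canc} is a schemewise equivalence in each positive degree. The terms of positive $S^1$-degree have a single vertex before fibrant replacement, so after it they are motivically fibrant by Proposition \ref{prop:local}.
\end{proof}

\end{document}
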